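\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sla}[1]{#1\!\!\!/\,}
\newcommand{\calT}{{\cal T}}
\newcommand{\calA}{{\cal A}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Fermion propagator in a nontrivial background field\\ to all orders in gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct the fermion propagator to all orders in gradients for a mass matrix with arbitrary analytic dependence on space and time. The expansion converges, uniformly in momentum, for time separations below $2R$, where $R$ measures the distance to the nearest complex singularity of the background. For planar walls this threshold is sharp. Beyond it, a linear summation of the same coefficients gives the exact spectral function for a wall of any thickness. Thermal spectral integrals are reproduced up to an error exponentially small in the product of wall width and temperature, with no need for a mass gap or for nondegenerate flavours. The shifted energy shell known at first order thus acquires a controlled remainder. It does not survive at second order: whenever the modulus of a single complex mass varies, the spectral function of a sufficiently thick wall fails to be positive.
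\end{abstract}

\section{Introduction}

Kinetic theories of quantum fields rest on an expansion in gradients of a background that varies slowly on the microscopic scale. In electroweak baryogenesis the higher terms are indispensable, since the CP-violating effect of a bubble wall is absent at lowest order. The wall need not be many thermal wavelengths thick, however, and the fermions become massless in front of it. One would therefore like to know how much the omitted orders contribute, and whether the expansion represents the propagator at all.

Joyce, Kainulainen and Prokopec \cite{JKP} found that a varying pseudoscalar mass corrects the propagator at first order, a case not covered by Henning's no-go theorem \cite{Henning}. For a planar wall they showed that the correction moves spectral integrals to a spin dependent energy shell. This shell has since been built into transport equations \cite{KPSW} with flavour mixing \cite{PSW} and thermal self-energies \cite{K,EMT}, and sources have been computed to second order with resummed masses and widths \cite{Ning}. These treatments stop at a fixed low order and judge their validity by power counting. Exact solutions exist for special profiles \cite{Weenink}. To our knowledge the remainder has not been bounded for a general background, and gradient series are normally treated as asymptotic \cite{DH,Zubkov}.

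In this letter we determine when the series converges and how to sum it when it does not. We consider the lagrangian
\be
{\cal L}=\bar\psi\,(i\sla\partial-\hat m)\,\psi ,\qquad
\hat m=m(x)P_R+m^\dagger(x)P_L ,
\label{lagr}
\ee
where $m(x)$ is a complex matrix in flavour space. We assume neither planar symmetry nor stationarity. The mechanism at work is causality: a propagator over a time $\tau$ samples the background only within a distance $\tau/2$ of its midpoint.

Related ideas are known in other settings. Hadamard's series for an analytic wave equation converges near the diagonal \cite{Hadamard}. Finster developed the light-cone expansion of Dirac Green functions in scalar and chiral potentials, leaving convergence aside \cite{Finster}. In hydrodynamics, divergence has been traced to the exchange of a Taylor series with a memory integral \cite{Gavassino}, and convergence has been shown in linear response for band-limited data \cite{Heller}. Our background need not be band limited, and we keep the full nonlinear response to it. Exponential accuracy is familiar from space-adiabatic theory \cite{NS}, but there it requires separated energy bands.

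We first define the expansion and give its terms through second order. We then derive one inequality, Eq.~(\ref{master}), which bounds all orders at once and fixes the domain of convergence. Applied to spectral integrals it yields the summation formula (\ref{ML}) and the error estimate (\ref{err}), which we use for the thermal current. Finally we show that the sharp shell of Ref.~\cite{JKP} is a property of the first order only.

\section{Propagator}

We write the Dirac equation as $i\partial_t\psi=H\psi$, with
\be
H=\balpha\cdot{\bf p}+V(x),\qquad {\bf p}=-i\nabla,\qquad V=\gamma^0\hat m .
\label{H}
\ee
Throughout, $\|\cdot\|$ is the operator norm. The general results use only two assumptions. The $\alpha^a$ are constant and hermitean with $\|\alpha^a\|\le1$, and $V$ is hermitean, real analytic, and bounded together with each of its derivatives. Other local hermitean self-energies may thus be included in $V$.

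No estimate will depend on the size of the matrices, which may be bounded operators on a Hilbert space. This admits the hard thermal loop self-energy in its local form \cite{BI}. Add a spinor field for each unit vector ${\bf v}$, with hamiltonian ${\bf v}\cdot{\bf p}$ and constant coupling $m_T(1-\balpha\cdot{\bf v})/\sqrt2$ to $\psi$. The enlarged system has the form (\ref{H}), and eliminating the new fields gives $\gamma^0\Sigma=m_T^2\int\frac{d\Omega}{4\pi}(1-\balpha\cdot{\bf v})/(\omega-{\bf v}\cdot\bk)$.

Let $U(t,t')$ be the unitary evolution generated by $H$. Our basic object is its Wigner transform, or symbol, at the spacetime point $X$ and momentum $\bk$,
\be
u(\tau)=\int d^3y\,e^{-i\bk\cdot{\bf y}}
\big\langle{\bf X}+\tfrac{\bf y}2\big|\,U\big(X^0+\tfrac\tau2,X^0-\tfrac\tau2\big)\big|{\bf X}-\tfrac{\bf y}2\big\rangle .
\label{u}
\ee
It obeys $u(-\tau)=u(\tau)^\dagger$. The retarded propagator is
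\be
G(k;X)=-i\int_0^\infty d\tau\,e^{i\omega\tau}u(\tau),\qquad(\omega-H)\star G=1,
\label{G}
\ee
where ${\rm Im}\,\omega>0$ and $\star=\exp[\frac i2(\overleftarrow\partial_{\!k}\cdot\overrightarrow\partial_{\!x}-\overleftarrow\partial_{\!x}\cdot\overrightarrow\partial_{\!k})]$.

To count gradients we stretch the background about $X$, replacing it by
\be
V\big(X+\epsilon(x-X)\big)=V(X)+W(x),\qquad
W=\sum_{|\beta|\ge1}\epsilon^{|\beta|}V_\beta\,(x-X)^\beta .
\label{stretch}
\ee
Here $\beta$ is a spacetime multi-index and $V_\beta=\partial^\beta V(X)/\beta!$. The physical background has $\epsilon=1$, and a smaller $\epsilon$ describes a thicker wall. With $H_0(\bk)=\balpha\cdot\bk+V(X)$ and $G_0=(\omega-H_0)^{-1}$, the formal solution of (\ref{G}) is
\be
G=\big[G_0+G_0\star W\star G_0+G_0\star W\star G_0\star W\star G_0+\dots\big]_{x=X}
=\sum_{n\ge0}\epsilon^nG_n .
\label{series}
\ee
Each $G_n$ is a finite sum. The $\star$-inverse is unique among power series in $\epsilon$ with coefficients polynomial in $x-X$. Hence $G_n$ is the term with $n$ derivatives that one finds by iterating (\ref{G}) in the usual way.

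We shall need the lowest terms for one flavour, $m=|m|e^{i\theta}$. Put $S=G\gamma^0$, which is called $iG$ in Ref.~\cite{JKP}, and define
\be
M=|m|^2,\qquad z=k^2-M,\qquad E=i\sla\partial\hat m^\dagger,\qquad
K=\tfrac12(\partial M)^2-(k\cdot\partial)^2M .
\ee
Since $(\sla k-\hat m)\star(\sla k+\hat m^\dagger)=z+E$, it suffices to invert $z+E$. The Poisson bracket terms cancel through second order, and the second-order term of $z\star z^{-1}$ is $-\Box M/2z^2-K/z^3$. Therefore
\be
S=(\sla k+\hat m^\dagger)\star\Big[\frac1z-\frac E{z^2}+\frac{E^2+\frac12\Box M}{z^3}+\frac K{z^4}+O(\partial^3)\Big].
\ee
Expanding the remaining product gives $S_0=(\sla k+\hat m^\dagger)/z$ and
\begin{align}
S_1&=\frac{i(k\cdot\partial-\sla k\sla\partial)\hat m^\dagger+\gamma^5M\sla\partial\theta}{z^2},
\label{S1}\\
S_2&=(\sla k+\hat m^\dagger)\Big[\frac{E^2+\frac12\Box M}{z^3}+\frac K{z^4}\Big]
-\frac i2\,\sla\partial\Big(\frac E{z^2}\Big)\nonumber\\
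&\quad-\frac{2i(k\cdot\partial\hat m^\dagger)E+(k\cdot\partial)^2\hat m^\dagger}{z^3}
+\frac{\Box\hat m^\dagger}{4z^2}.
\label{S2}
\end{align}
Equation (\ref{S1}) is the result of Ref.~\cite{JKP}.

A simple selection rule holds at every order. Consider the linear map that reverses the order of the factors in each product of $\gamma^\mu$. It fixes $1$, $\gamma^\mu$ and $\gamma^5$, and changes the sign of $\gamma^\mu\gamma^5$ and $[\gamma^\mu,\gamma^\nu]$. It leaves $\sla k-\hat m$ unchanged and flips the sign of the exponent in $\star$, so it maps $S_n$ to $(-1)^nS_n$. For one flavour, then, the scalar, pseudoscalar and vector parts of $S$ contain only even orders, and the axial and tensor parts only odd orders.

\section{Convergence}

The poles of $G_n$ grow in order with $n$, so convergence is better studied in the time domain. Take $\tau>0$. The Dyson series in $W$ reads
\be
U=\sum_{j\ge0}(-i)^j\!\int dt_1\cdots dt_j\;
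e^{-i\tau_jH_0({\bf p})}W(t_j)\cdots W(t_1)\,e^{-i\tau_0H_0({\bf p})},
\label{dyson}
\ee
where the ordered times $t_1<\dots<t_j$ cut the interval $[X^0-\frac\tau2,X^0+\frac\tau2]$ into pieces of lengths $\tau_0,\dots,\tau_j$. Its terms are the time-domain form of those in (\ref{series}). If the $i$th vertex is a plane wave $w_i\,e^{i\bq_i\cdot({\bf x}-{\bf X})}$, the symbol of the integrand at $(\bk,{\bf X})$ is
\be
F=e^{-i\tau_jH_0(\bk+{\bf Q}_j)}w_j\cdots w_1\,e^{-i\tau_0H_0(\bk+{\bf Q}_0)},\qquad
{\bf Q}_l=\tfrac12\sum_{i\le l}\bq_i-\tfrac12\sum_{i>l}\bq_i .
\label{F}
\ee

The exponentials in $F$ are unitary, and $H_0$ is linear in the momentum. Expanding one of them in a Dyson series in a momentum shift gives, for every spatial multi-index $\beta$,
\be
\big\|\partial_\bk^{\,\beta}\,e^{-i\tau_lH_0(\bk)}\big\|\le\tau_l^{|\beta|}.
\label{der}
\ee
The same expansion bounds the exponential by $\exp(\tau_l\sum_a|{\rm Im}\,k^a|)$ at complex momentum. By the Paley--Wiener theorem its kernel therefore vanishes for displacements exceeding $\tau_l$ along any axis. The position of a vertex relative to ${\bf X}$ is half the displacement before it minus half the displacement after it. Thus all vertices lie in the cube $|x^\mu-X^\mu|\le\tau/2$.

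We may consequently replace $W$ by $\chi W$, where $\chi$ is smooth, has compact support and equals one near the cube. Now $\chi W$ is a superposition of plane waves whose total weight $w$ is finite, uniformly in time. As $\|F\|\le\prod_i\|w_i\|$, the $j$th term of (\ref{dyson}) has a symbol bounded by $(w\tau)^j/j!$. Because $V$ is real analytic, $\chi W$ is holomorphic in $\epsilon$ near the segment $[0,1]$, with $w$ locally bounded. It follows that \emph{$u(\tau)$ is holomorphic in $\epsilon$ in a neighbourhood of $[0,1]$}. One neighbourhood serves for all $\bk$ and all $\tau$ in a bounded interval. The Taylor coefficients $u_n(\tau)$ at $\epsilon=0$ are related to $G_n$ by (\ref{G}).

To bound $u_n$, insert the monomials of (\ref{stretch}) at the vertices. A factor $x^0-X^0$ is at most $\tau/2$ in modulus. A factor $x^a-X^a$ at vertex $i$ acts on $F$ as $-i\partial/\partial q_i^a$, after which all $\bq_i$ are set to zero. This derivative is distributed over the $j+1$ exponentials with coefficients $\pm\frac12$. By (\ref{der}) it costs at most $\frac12\sum_l\tau_l=\tau/2$, whatever derivatives have already acted. A vertex $V_\beta$ thus contributes at most $\|V_\beta\|(\tau/2)^{|\beta|}$, and the time integrals give $\tau^j/j!$. Weighting each vertex by $(2r/\tau)^{|\beta|}$ and summing over all vertices and all $j$, we obtain, for either sign of $\tau$,
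\be
\sum_{n\ge0}\Big(\frac{2r}{|\tau|}\Big)^n\|u_n(\tau)\|\le e^{|\tau|\Delta(r)},\qquad
\Delta(r)\equiv\sum_{|\beta|\ge1}\|V_\beta\|\,r^{|\beta|}.
\label{master}
\ee
This holds for all $r<R$, where $R>0$ is the radius of convergence of $\Delta$. The Taylor series of $u$ therefore converges for $|\epsilon|<2R/|\tau|$. If this disc contains $[0,1]$, the sum equals $u$ there by the identity theorem. Hence \emph{the gradient expansion converges to the exact $u(\tau)$ for $|\tau|<2R$}, and
\be
\Big\|u(\tau)-\sum_{n\le N}u_n(\tau)\Big\|\le\Big(\frac{|\tau|}{2r}\Big)^{N+1}e^{|\tau|\Delta(r)},
\qquad|\tau|\le2r<2R .
\label{rem}
\ee
Neither $\bk$ nor $V(X)$ appears on the right-hand side. The bound is thus valid for soft momenta, in the symmetric phase, and at points where two mass eigenvalues cross.

The threshold $2R$ cannot be raised. Consider one flavour with a static planar mass $g\,m(x^3)$, where $g$ is a coupling. Then $R=d$, the radius of convergence of the Taylor series of $m$ at $X^3$, which we take to be finite. For $\bk_\parallel=0$ and spin up, $\alpha^3$ equals $+1$ on the right-handed and $-1$ on the left-handed component. The term linear in $g$ follows from (\ref{F}) with one vertex and $H_0=\alpha^3k_3$:
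\be
u_{LR}(\tau)=-ig\,m\big(X^3+\epsilon\tau/2\big)\,\frac{\sin k_3\tau}{k_3}+O(g^3).
\label{lin}
\ee
Fix $\tau>0$ and $k_3$ such that the last factor is nonzero. This term has radius exactly $\rho_0=2d/\tau$ in $\epsilon$.

It remains to exclude a cancellation by higher powers of $g$. The coefficients $u_n$ are entire in $g$, and for complex $g$ the estimate (\ref{der}) only gains a factor $e^{|g\,m(X^3)|\tau_l}$. Thus $\|u_n\|\le c_\rho\rho^{-n}$ on any fixed disc in $g$, for each $\rho<\rho_0$. Suppose the radius exceeded $\rho_0$ for a set of real $g$ of positive measure. There would then be constants $\rho_1>\rho_0$, $c$ and $b$, and a closed set $I\subset[-b/2,b/2]$ of positive measure, such that $\|u_n\|\le c\rho_1^{-n}$ on $I$ for all $n$.

The two-constants theorem \cite{Ransford} states that a holomorphic function bounded by $B$ for $|g|<2b$, and by $A\le B$ on $I$, is bounded by $A^hB^{1-h}$ on $|g|=b$. Here $h>0$ depends only on $I$ and $b$. By Cauchy's estimate the term linear in $g$ would have radius at least $\rho_1^h\rho^{1-h}$. For $\rho$ close to $\rho_0$ this exceeds $\rho_0$, contradicting (\ref{lin}). Hence \emph{for $\tau>2d$ the expansion diverges for almost every value of the coupling}.

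\section{Spectral integrals}

The spectral function is $\calA(\omega)=\frac1{2\pi}\int d\tau\,e^{i\omega\tau}u(\tau)$. Following Ref.~\cite{JKP} we probe it with test functions $\calT(\omega)=\int d\tau\,e^{-i\omega\tau}\hat\calT(\tau)$, but we keep both signs of $\omega$ and the full matrix structure:
\be
G[\calT]\equiv\int d\omega\,\calT\calA=\int d\tau\,\hat\calT(\tau)\,u(\tau).
\ee
The $n$th term $G_n[\calT]$ is defined in the same way from $u_n$. For finite matrices it is the sum of the residues of $\calT G_n$ at the real poles of $G_n$.

Suppose first that $\calT$ is band limited, meaning that $\hat\calT$ is integrable and vanishes for $|\tau|>\tau_*$. By (\ref{rem}), the series $\sum_nG_n[\calT]$ converges geometrically to $G[\calT]$ if $\tau_*<2R$. The expansion is thus convergent whenever the energy resolution is coarse enough compared with $1/R$.

For arbitrary $\tau_*$ we still know that $G[\calT]$ is holomorphic in $\epsilon$ near $[0,1]$. By Mittag-Leffler's theorem \cite{Hardy}, a function holomorphic near this segment, with Taylor coefficients $f_n$ at zero, has the value $\lim_{\delta\downarrow0}\sum_nf_n/(\delta n)!$ at $\epsilon=1$. Therefore, \emph{for every band-limited test function and a wall of any thickness,}
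\be
G[\calT]=\lim_{\delta\downarrow0}\;\sum_{n\ge0}\frac{G_n[\calT]}{(\delta n)!}.
\label{ML}
\ee
Such test functions determine $\calA$ completely. Quantum reflection and states bound to the wall, which no finite order displays, are therefore contained in the sum (\ref{ML}).

Thermal test functions are not band limited, and for them we need a bound on $u$ at long times. Unitarity does not bound a symbol directly, so we use an explicit form of the estimates of Cordes and Beals \cite{CB}. Choose a length $\ell$, and let $\Lambda$ be the largest of $1/\ell$ and the suprema of $\ell^{|\beta|}\|\nabla^\beta V\|$ for $1\le|\beta|\le8$. With the phase space laplacian ${\sf L}=\ell^2\nabla_{\bf X}^2+\ell^{-2}\nabla_\bk^2$ we have the identity
\be
u=\int_0^\infty d\sigma\,\frac{\sigma^3e^{-\sigma}}{6}\;e^{\sigma{\sf L}}(1-{\sf L})^4u .
\label{heat}
\ee
Acting on the symbol of an operator $B$, the gaussian average $e^{\sigma{\sf L}}$ gives the trace over position space of $B\varrho_\sigma$. Here $\varrho_\sigma$ is a product of three displaced gaussian oscillator operators, each with eigenvalues $\frac2{4\sigma+1}\big(\frac{4\sigma-1}{4\sigma+1}\big)^n$, $n\ge0$. Its trace norm is $\max\{1,(4\sigma)^{-3}\}$, whose integral with the weight in (\ref{heat}) is less than $2$. Hence $\|u\|$ is at most twice the norm of the operator with symbol $(1-{\sf L})^4u$.

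Derivatives of the symbol correspond to derivatives of $U$ under shifts of ${\bf x}$ and ${\bf p}$ in $H$. By Duhamel's formula, each further scaled derivative either creates an insertion, which costs at most $\Lambda|\tau|$, or acts on an existing insertion. A derivative of order $j\le8$ thus has norm at most $(j+\Lambda|\tau|)^j$. Since $(1-{\sf L})^4$ consists of $7^4$ terms,
\be
\|u(\tau)\|\le C\,(8+\Lambda|\tau|)^8,\qquad C=2\cdot7^4 .
\label{long}
\ee

Now let the test function satisfy
\be
|\hat\calT(\tau)|\le\big(\lambda+|\tau|^{-1}\big)e^{-\lambda|\tau|}\qquad(\tau\ne0).
\label{class}
\ee
A delta function or a principal value at $\tau=0$ is allowed. It affects only the zeroth order, because (\ref{master}) gives $u-u_0=O(\tau^2)$. Choose $r<R$ with $\Delta(r)<\lambda$, and define
\be
\kappa=2r\,[\lambda-\Delta(r)].
\label{kappa}
\ee
For $|\tau|\le2r$ we use (\ref{rem}). For $|\tau|>2r$, Eq.~(\ref{master}) shows that the right-hand side of (\ref{rem}) bounds $\sum_{n\le N}\|u_n\|$, while $u$ itself obeys (\ref{long}). Integrating over $\tau$ we find, \emph{for $\kappa\ge1$, all $N$ and all $\bk$,}
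\be
\Big\|G[\calT]-\sum_{n\le N}G_n[\calT]\Big\|\le
\frac{4\lambda}{\lambda-\Delta(r)}\,\frac{(N+1)!}{\kappa^{N+1}}
+4C\,(8+10r\Lambda)^8\,e^{-2r\lambda}.
\label{err}
\ee
The first term comes from extending the integral of (\ref{rem}) to all $\tau$. In the second we used $1/|\tau|\le\lambda$ for $|\tau|\ge2r$, and $(8!)^{1/8}<4$.

For $N+1=\lfloor\kappa\rfloor$, Stirling's formula gives $(N+1)!/\kappa^{N+1}\le e^2\sqrt\kappa\,e^{-\kappa}$. Stretching the wall by $1/\epsilon$ replaces $\Delta(r)$ by $\Delta(\epsilon r)$, so we may take $r\to r/\epsilon$ and $\kappa\to\kappa/\epsilon$, with $\Lambda$ bounded. The error is then $O(\epsilon^{N+1})$ at fixed order, and \emph{exponentially small in the wall width at the optimal order}. The estimate also applies at each real $\omega$ to the propagator with a constant width $\Gamma$, since $\Gamma G(\omega+i\Gamma)$ is a spectral integral obeying (\ref{class}) with $\lambda=\Gamma$.

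\section{Current}

As an application, take a static background of any shape in equilibrium at temperature $T$. The equal-time Wigner function is then the symbol of $n_F(H)$, with $n_F$ the Fermi--Dirac distribution. This is exactly the spectral integral $G[n_F]$. We have
\be
\hat n_F(\tau)=\tfrac12\delta(\tau)-{\rm P}\,\frac{iT}{2\sinh\pi T\tau},
\label{nF}
\ee
and a chemical potential only adds a phase. Since $1/\sinh x\le(2+1/x)e^{-x}$ for $x>0$, condition (\ref{class}) holds with $\lambda=\pi T$. Equation (\ref{err}) therefore controls the phase space density of every current.

For one flavour and zero chemical potential, the axial current follows from (\ref{S1}). With $\omega_0=(\bk^2+M)^{1/2}$, the residues at $\omega=\pm\omega_0$ give
\be
j_5^a(\bk;{\bf X})\equiv\tr\big(\alpha^a\gamma^5G[n_F]\big)
=\frac{M\,\partial_a\theta}{\omega_0}\,\frac{\partial}{\partial\omega_0}
\frac{\tanh(\omega_0/2T)}{\omega_0}+\delta j_5^a .
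\label{j5}
\ee
By the selection rule $S_0$ and $S_2$ have no axial part. Hence $|\delta j_5^a|$ is at most four times the right-hand side of (\ref{err}) with $N=2$. The first-order current is thus correct up to third order in gradients, uniformly in momentum. The two residues are separately singular as $\omega_0\to0$, but their sum tends to $-M\partial_a\theta/12T^3$.

For a planar wall the exponent $\kappa$ can be made explicit. Suppose that $m$, less a constant matrix, is holomorphic with norm at most $\bar m$ in a disc of radius $r_1$ about $X^3$. Cauchy's estimate gives $\Delta(r)\le\bar m\,r/(r_1-r)$. Maximizing the resulting lower bound for (\ref{kappa}) over $r$, we can achieve
\be
\kappa\ge2r_1\Big(\sqrt{\pi T+\bar m}-\sqrt{\bar m}\Big)^2 .
\ee
For the profile $m=m_0+m_1\tanh(x^3/L_w)$ one may take $r_1=\pi L_w/4$ and $\bar m=\|m_1\|$ at every point. The exponent is proportional to $L_w$ for every ratio of mass to temperature.

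At weak coupling $\Delta\to0$, and the best $\kappa$ in (\ref{kappa}) tends to $2\pi Td$. The same scale appears in the term linear in $g$. Combining (\ref{lin}) and (\ref{nF}) at $\bk=0$, its coefficient at even order $n$ is
\be
-gT\,\frac{m^{(n)}(X^3)}{n!}\int_0^\infty d\tau\,\frac{\tau\,(\tau/2)^n}{\sinh\pi T\tau}.
\ee
If the even Taylor coefficients of $m$ have radius $d$, this grows like $n!/(2\pi Td)^n$. The divergence of the thermal series comes from the exponential tail of $\hat n_F$ at times beyond $2d$.

\section{Exact spectral function {\it vs} quasiparticle shell}

We now ask how far the picture of a sharp energy shell extends. Take one flavour, a static planar wall and $\bk_\parallel=0$, and let $P_s=\frac12(1+s\gamma^0\gamma^3\gamma^5)$ project on spin. Here $E^2=|m'|^2$, and the traces of (\ref{S1}) and (\ref{S2}) give
\be
\tfrac12\tr(P_sG)=\frac\omega z-\frac{sM\theta'}{z^2}
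-\frac{\omega\,{\rm Re}(m^*m'')}{z^3}
-\frac{\omega\,(\frac12M'^2+k_3^2M'')}{z^4}+O(\partial^3).
\ee
In terms of $D=(2\omega_0)^{-1}\partial/\partial\omega_0$ and $\calT_0=\calT(\omega_0)$, the positive energy pole contributes
\begin{align}
\tr\big(P_sG[\calT]\big)&=\calT_0-sM\theta'\,D\Big(\frac{\calT_0}{\omega_0}\Big)
-\tfrac12{\rm Re}(m^*m'')\,D^2\calT_0\nonumber\\
&\quad-\tfrac16\big(\tfrac12M'^2+k_3^2M''\big)D^3\calT_0+O(\partial^3).
\label{planar}
\end{align}
The negative energy pole follows by $\omega_0\to-\omega_0$. To first order, (\ref{planar}) equals $(\omega_0/\omega_{\rm sc})\,\calT(\omega_{\rm sc})$ with
\be
\omega_{\rm sc}=\omega_0-\frac{sM\theta'}{2\omega_0^2}.
\ee
This is the shell of Ref.~\cite{JKP}. Equations (\ref{rem}) and (\ref{err}) now bound the remainder, whose spin dependent part starts only at third order.

The third derivative of $\calT$ in (\ref{planar}) is of a different nature. Such terms are familiar from scalar Wigner expansions \cite{Berry,Wu}, and for a scalar field they have been represented by complex shells \cite{JKPs}. By an argument like that of Pawula \cite{Pawula}, they are incompatible with positivity. We show this for a general one-flavour background $m(x)$.

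Fix $X$ with $M>0$, fix $\bk$, and take
\be
\calT=(\omega-\omega_0)^2(\omega+\omega_0)^4\,\big[1+\xi(\omega-\omega_0)\big]^2f(\omega)^2\ \ge0 ,
\ee
where $\xi$ is real and $f$ is a real band-limited Schwartz function with $f(\omega_0)\ne0$. The zeros of $\calT$ remove $G_0[\calT]$, $G_1[\calT]$ and the negative energy pole of $G_2$. By (\ref{S2}), the only fourth-order pole of $\tr\,G_2$ is $4\omega K/z^4$. Hence
\be
\tr\,G_2[\calT]=B\,\calT''(\omega_0)+\frac{K}{24\,\omega_0^3}\,\calT'''(\omega_0),
\ee
where $K$ is evaluated at $\omega=\omega_0$ and $B$ does not depend on $\calT$. Now $\calT''(\omega_0)>0$ is independent of $\xi$, while $\calT'''(\omega_0)$ is linear in $\xi$ with slope $6\calT''(\omega_0)$. If $K\ne0$, a suitable $\xi$ makes $\tr\,G_2[\calT]$ negative. By holomorphy in $\epsilon$, the exact integral $\tr\,G[\calT]=\epsilon^2\,\tr\,G_2[\calT]+O(\epsilon^3)$ is then negative for all sufficiently small $\epsilon>0$.

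It remains to find the backgrounds for which $K$ vanishes on an open set of $(X,\bk)$. Using $k^2=M$, the condition reads $k^\mu k^\nu\partial_\mu\partial_\nu M=k^2(\partial M)^2/2M$. Both sides are quadratic forms in $k$, and they agree on an open cone, so
\be
\partial_\mu\partial_\nu M=c\,\eta_{\mu\nu},\qquad(\partial M)^2=2cM .
\ee
The symmetry of the third derivatives of $M$ forces $c$ to be constant. The solutions are
\be
M=\tfrac12c\,(x-x_0)^2\qquad\hbox{or}\qquad M=M_0+n\cdot x,\quad n^2=0 .
\ee
By analyticity they extend to all of spacetime, and neither is bounded unless it is constant. We conclude that \emph{if $|m|$ is not constant, then at every point of an open dense set of $(X,\bk)$ the exact $\tr\,\calA$ of a sufficiently thick wall is not a positive measure in $\omega$}. No collection of shells with positive weights, sharp or broadened, reproduces it through second order.

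For a planar wall the case of constant modulus is also easily settled. Then ${\rm Re}(m^*m'')=-M\theta'^2$. Take $\calT$ with a double zero at $\omega_0$ and $\calT''(\omega_0)=2$. Equation (\ref{planar}) gives $M\theta'^2/4\omega_0^2$, whereas a single shell would give $(\omega_{\rm sc}-\omega_0)^2$. The difference is the variance
\be
\delta\omega^2=\frac{M\theta'^2k_3^2}{4\omega_0^4}.
\ee
A single sharp shell for each spin therefore persists at second order only if the planar mass is constant.

\section{Conclusions}

We have bounded every order of the gradient expansion of the fermion propagator, for a mass matrix with arbitrary analytic dependence on space and time. The expansion converges for time separations below $2R$, and this threshold is sharp for planar walls. At larger separations its Mittag-Leffler sum is the exact result. For thermal test functions the error at the optimal order is exponentially small in the wall width, also where masses vanish or cross. The CP-violating first-order term of Ref.~\cite{JKP} is accurate up to third order, while its interpretation as a sharp shell fails at second order.

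Our bounds hold at each momentum, uniformly, but we have not integrated them over all momenta. The prefactor of the last term in (\ref{err}) is generous and would need to be improved for numerical use at moderate $L_wT$. We have also treated the background and the self-energy as given. The natural next step is to carry the same causal estimates over to the Wightman function out of equilibrium, including a self-consistent collision term.

\end{document}
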